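\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,tabularx}
\usepackage[round,authoryear]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\prob}[1]{#1\mid r_j,p_j=p\mid\sum_jw_jT_j}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcolumntype{Y}{>{\raggedright\arraybackslash}X}
\title{A Polynomial-Time Approximation Scheme for Weighted Tardiness with Release Dates and Identical Processing Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jobs of a common length, with release dates, due dates, and weights, are to be scheduled without preemption so as to minimize total weighted tardiness. Chen and Hall recently proved that the single-machine problem is strongly NP-hard. They obtained a ratio below $3/2$ for a shifted objective and asked whether the original objective admits a multiplicative guarantee, at least on restricted instances. We give a deterministic polynomial-time approximation scheme for the original objective. It applies to all instances, on one machine or on any fixed number of identical machines. Its basis is a structure theorem: some near-optimal schedule can be assembled from blocks whose job sets have descriptions of logarithmic length, so a dynamic program can examine all of them. We also prove that, when the number of machines is part of the input, approximating the optimum within a logarithmic factor is NP-hard. Thus, unless $\mathrm P=\mathrm{NP}$, the scheme can neither be made fully polynomial nor be extended to an unbounded number of machines.
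\end{abstract}

\noindent\textbf{Subject classifications:} Analysis of algorithms: approximation schemes, computational complexity; production/scheduling: deterministic single and parallel machines.

\section{Introduction}\label{sec:intro}
We study the nonpreemptive scheduling of $N$ jobs on $m$ identical machines. Job $j$ has release date $r_j$, due date $d_j$, weight $w_j$, and processing time $p$. If it completes at time $C_j$, its tardiness is $T_j=\max\{C_j-d_j,0\}$. The goal is to minimize $F=\sum_jw_jT_j$, and $F^*$ denotes the minimum. All data are integers encoded in binary, with $p,w_j\ge1$ and $r_j,d_j\ge0$. In the notation of \citet{graham1979}, the problem is $\prob{1}$ for one machine, $\prob{P_m}$ for a fixed number of machines, and $\prob{P}$ when $m$ belongs to the input.

The complexity of the single-machine problem was raised by \citet{akker2010} and again by \citet{gafarov2020}. \citet{chenhall2026} settled it by proving strong NP-hardness. The next question is how close to optimal an efficient algorithm can come. This is difficult because $F^*$ may be zero, or tiny in comparison with $p\sum_jw_j$. Moving jobs to a common grid can therefore multiply the cost by an unbounded factor. Chen and Hall accordingly analyze the shifted objective $F+p\sum_jw_j$, for which they obtain ratio $3/2-1/(2N)$. They leave open whether $F$ itself can be approximated, even on restricted classes of instances, and whether their ratio for the shifted objective can be improved.

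We answer both questions. For every $\eps\in(0,1]$, a schedule of cost at most $(1+\eps)F^*$ can be computed in time
\[
N^{2^{O(1/\eps)}+O(m)}
\]
times a polynomial in the input length (Theorem~\ref{thm:ptas}). This is a polynomial-time approximation scheme (PTAS) for every fixed $m$, with no shift of the objective and no restriction on the data. The restriction to fixed $m$ is necessary: $\prob{P}$ is NP-hard to approximate within $c_0\log N$ for some constant $c_0>0$ (Theorem~\ref{thm:hard}).

The algorithm is simple. It lists a family of job sets and builds schedules for larger sets by concatenating schedules for smaller ones. The work lies in showing that a family of polynomial size suffices. A partial schedule must record which overdue jobs it leaves for later. Even after rounding, these jobs fall into $O(\log N)$ age groups and $O(\log N)$ weight classes. Recording a number for each pair would take quasi-polynomial time. We instead postpone a few extra jobs for each pair, at small total cost. If these extra jobs are light and old, they make room for all postponed jobs that are much heavier and no older. The latter can then be scheduled, and need not be recorded. Only a constant number of weight classes per age group remain undecided, and they lie along a path that takes $O(\log N)$ bits to describe.

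Section~\ref{sec:literature} reviews earlier work. Section~\ref{sec:deadlines} derives rounded deadlines from an optimal schedule, and Section~\ref{sec:mandatory} turns them into job sets with short descriptions. Section~\ref{sec:scheme} presents the dynamic program and proves the main theorem. Section~\ref{sec:hard} gives the lower bound, and Section~\ref{sec:conclusion} concludes.

\section{Related literature}\label{sec:literature}
Table~\ref{tab:literature} lists the closest results. Here $U_j$ indicates whether job $j$ is tardy.

\begin{table}[htbp]
\caption{Results surrounding equal-processing-time weighted tardiness}\label{tab:literature}
\footnotesize
\begin{tabularx}{\textwidth}{@{}lYY@{}}
\toprule
Problem & Result & Source\\
\midrule
$P_m\mid r_j,p_j=p\mid\sum_jT_j$ & Polynomial & \citet{baptiste2000}\\
$P_m\mid r_j,p_j=p\mid\sum_jw_jU_j$ & Polynomial & \citet{baptiste1999,bbkt2004}\\
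$P\mid r_j,p_j=p\mid\sum_jU_j$ & NP-hard & \citet{heeger2025}\\
$1\mid r_j,\mathrm{pmtn}\mid\sum_jw_j(C_j-r_j)$ & PTAS & \citet{arw2023}\\
$1\mid r_j,\mathrm{pmtn}\mid\sum_jw_jT_j$ & Quasi-polynomial-time scheme & \citet{arw2025}\\
$\prob{1}$ & Strongly NP-hard; ratio below $3/2$ for a shifted objective & \citet{chenhall2026}\\
$\prob{P_m}$, including $m=1$ & \textbf{PTAS} & \textbf{Theorem~\ref{thm:ptas}}\\
$\prob{P}$ & \textbf{NP-hard within $c_0\log N$} & \textbf{Theorem~\ref{thm:hard}}\\
\bottomrule
\end{tabularx}
\end{table}

\subsection{Complexity results}
With equal processing times, one can decide in polynomial time whether all due dates can be met, on any number of machines \citep{simons1983}. With two job lengths greater than one, this question is NP-complete already on one machine \citep{elffers2014}. In that case no polynomial algorithm has a finite ratio for weighted tardiness unless $\mathrm P=\mathrm{NP}$.

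For fixed $m$, the dynamic programs of \citet{baptiste1999,baptiste2000} and \citet{bbkt2004} handle total tardiness and the weighted number of tardy jobs. They rely on a priority order of the jobs that is known in advance. For weighted tardiness, Theorem~1 of \citet{chenhall2026} shows that the decision problem is NP-complete on one machine, even when all data and the threshold are polynomially bounded in $N$. For $m$ in the input, \citet{heeger2025} prove that minimizing the number of tardy jobs is NP-hard, by a reduction from Hitting Set.

\subsection{Approximation algorithms}
For nonpreemptive tardiness problems, a common way to obtain a guarantee is to shift the objective \citep{kolliopoulos2006,chenhall2026}. \citet{gafarov2020} show that restricting the starts to one grid can have unbounded relative error for the unshifted objective.

Much more is known with preemption on one machine. \citet{bansal2014} treat general cost functions as a geometric covering problem. For weighted flow time, \citet{batra2018} and \citet{feige2019} obtain a constant ratio, \citet{rohwedder2021} obtain $2+\eps$, and \citet{arw2023} obtain a PTAS. For weighted tardiness, \citet{arw2025} give a quasi-polynomial-time approximation scheme for quasi-polynomially bounded processing times. These algorithms use the fact that an interval of length $t$ can hold $t$ units of work. Without preemption, the usable capacity of an interval depends on the schedule, so they do not apply to our problem.

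\subsection{Position of our result}
We know of no earlier polynomial-time algorithm with a constant ratio for $\prob{1}$. Several of our tools are borrowed. The covering view of postponed jobs is that of \citet{bansal2014}. A hierarchical time grid with an offset, in which postponed jobs are chosen again at each level, is used by \citet{rohwedder2021}. Smoothing budgets so that a sequence of them has a short encoding is due to \citet{batra2018}. Candidate start times and the splitting of a schedule at one job follow \citet{baptiste1999,baptiste2000}. Rounds of jobs in which the machine offsets can only increase appear in \citet{heeger2025}.

The new ingredients are the mandatory sets of Section~\ref{sec:mandatory}, in which the deadline imposed on a job depends on the block that contains it, and the block decomposition that makes these sets usable in a dynamic program. The gap-preserving gadget of Section~\ref{sec:hard} is also new.

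\section{Rounded deadlines}\label{sec:deadlines}
This section starts from an optimal schedule and defines a deadline $D_j\ge d_j$ for every job. Meeting all these deadlines costs at most $(1+\eps)F^*$. The deadlines are used only in the analysis and are never computed. Throughout, $[i,j]$ denotes an interval of integers when its endpoints are indices.

\subsection{Preprocessing and parameters}\label{sec:pre}
Start times $\sigma_1\le\dots\le\sigma_N$ can be realized on $m$ machines if and only if
\begin{equation}\label{eq:spacing}
\sigma_{i+m}\ge\sigma_i+p\qquad(1\le i\le N-m).
\end{equation}
Indeed, a violation puts $m+1$ jobs in process at once, and otherwise the jobs can be assigned to the machines cyclically. Left shifting the jobs on each machine does not increase cost, and it places every start in
\[
\Theta=\{r_j+kp:1\le j\le N,\ 0\le k<N\}.
\]

Number the jobs so that $r_1\le\dots\le r_N$. If $r_{j+1}\ge r_j+Np$, then every left-shifted schedule of jobs $1,\dots,j$ ends by $r_{j+1}$, and the two parts of the instance can be solved separately. We may thus assume that no such gap exists and that $N\ge2$. Raising a due date $d_j<r_j$ to $r_j$ subtracts the same positive constant from the cost of every schedule, so a ratio for the new instance holds for the old one. After this change, translate time so that $r_1=0$. Every job that starts in $\Theta$ then completes by $H=N^2p$, so due dates above $H$ can be lowered to $H$. Hence $0\le d_j\le H$. Fix an optimal schedule with starts in $\Theta$, completion times $C_j^*$, and tardiness values $T_j^*\le H$.

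\paragraph{Constants.} For $\eps\in(0,1]$, put
\[
h=\lceil40/\eps\rceil,\qquad q=1+1/h,\qquad A=2^h,\qquad R=24hA.
\]
Let $c$ be the least integer with
\begin{equation}\label{eq:c}
q^c\ge2R(h+1).
\end{equation}
Then $q^c\ge24A$. Since $q^h\ge2\ge q^3$, we have $h+4\le c=O(h^2)$.

\paragraph{Heavy and light jobs.} Let $Z=1/2$ if $F^*=0$. Otherwise let $Z$ be a power of two with $F^*\le Z\le2F^*$. Job $j$ is \emph{heavy} if $w_jp>Z$ and \emph{light} otherwise. A heavy job has $T_j^*<p$, and we set
\[
D_j=\max\{d_j,C_j^*\}\qquad(j\text{ heavy}).
\]
Let $w_0=Z/(hNH)$. The \emph{class} $k_j$ of a light job is the least integer $k\ge0$ with $w_0q^{2k}\ge w_j$. Its rounded weight $\omega_j=w_0q^{2k_j}$ satisfies
\begin{equation}\label{eq:omega}
w_j\le\omega_j\le\max\{w_0,q^2w_j\}\le q^2Z/p.
\end{equation}
Since $Z/p=hN^3w_0$, all classes are at most $K=\lceil\log_{q^2}(hN^3)\rceil=O(h\log(hN))$.

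\paragraph{Periods.} Let $u_0=p/(hN)$. The \emph{time unit} $u$ is one of the $h$ numbers $u_0,u_0/2,\dots,u_0/2^{h-1}$; Proposition~\ref{prop:cost} will select it. For a light job, define
\[
\delta_j=\lceil d_j/u\rceil,\qquad\gamma_j=\lceil C_j^*/u\rceil,\qquad\theta_j=\max\{\gamma_j-\delta_j,0\}.
\]
Then $u\theta_j\le T_j^*+u_0$. Let $\lambda$ be the least integer with $A^\lambda>H/u+1$. Since $H/u+1\le hAN^3$, we have $\lambda=O(\log N)$. A \emph{period} is an integer $\tau\in[0,A^\lambda-1]$. All $\delta_j$ and $\gamma_j$ are periods.

\subsection{Cells and buckets}
For $0\le\ell\le\lambda$, divide the periods into consecutive intervals of $A^\ell$ periods, called \emph{cells of level $\ell$}. The cell of level $\lambda$ is the \emph{root}. Every other cell $G$ lies in a unique cell $G^+$ of the next level, its \emph{parent}. A cell $G$ \emph{opens} at
\[
o(G)=\max G+|G|-1.
\]
A nonroot cell $G$ is \emph{active} in period $\tau$ if $o(G)\le\tau<o(G^+)$. The active cells group the past due dates by age, with older due dates in larger cells.

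\begin{lemma}[Active cells]\label{lem:cells}
Let $\tau$ be a period.
\begin{enumerate}
\item[(a)] The active cells partition $[0,\tau]$. List them from left to right as $G_1,\dots,G_s$. Then $s\le2A\lambda$, and the levels of consecutive cells differ by at most one.
\item[(b)] If $\tau+1$ is a period and $G$ is active in $\tau$, then either $G$ is active in $\tau+1$, or $G^+$ opens at $\tau+1$ and is active then.
\item[(c)] A cell $G$ is active in at most $2A|G|$ periods.
\end{enumerate}
\end{lemma}
\begin{proof}
The cells containing a period $\delta$ have strictly increasing opening times. The first is $\delta$, and the last is $2A^\lambda-2$, which exceeds every period. Thus exactly one of these cells is active if $\delta\le\tau$, and none otherwise. This proves the partition property and (b).

Let $f_\ell$ be the largest integer that is congruent to $-1$ modulo $A^\ell$ and is at most $\tau-A^\ell+1$. The level-$\ell$ cells that have opened by $\tau$ cover exactly the periods up to $f_\ell$. From
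\[
\tau-2A^\ell+1<f_\ell\le\tau-A^\ell+1
\]
we obtain $0<f_\ell-f_{\ell+1}<2A^{\ell+1}$. The active cells of level $\ell$ tile the nonnegative part of $[f_{\ell+1}+1,f_\ell]$. Hence there are at most $2A$ on each level, and no level is skipped. This completes (a). Finally, $o(G^+)-o(G)\le2|G^+|$, which gives (c).
\end{proof}

Two nonroot cells are \emph{neighbors} if one begins immediately after the other ends and their levels differ by at most one. A cell has at most six neighbors, and consecutive active cells are neighbors. Let $\dist$ denote distance in the neighbor graph.

A \emph{bucket} is a pair $b=(G,k)$, where $G$ is a nonroot cell and $0\le k\le K+c$. It contains the set $J_b$ of light jobs with $\delta_j\in G$ and $k_j=k$. It is active when $G$ is. Its \emph{price} is $\pi_b=|G|\,w_0q^{2k}$, and its parent is $b^+=(G^+,k)$ when $G^+$ is not the root. The \emph{last $y$ jobs} of a bucket are those with the $y$ largest indices, and hence the latest release dates. For $\tau\ge o(G)$, let
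\[
x_b(\tau)=|\{j\in J_b:\gamma_j>\tau\}|.
\]
This counts the jobs of the bucket that the optimal schedule has not yet finished. It is nonincreasing in $\tau$.

\subsection{Quotas}
We replace the $x_b(\tau)$ unfinished jobs by a somewhat larger number of last jobs. The excess is a reserve that varies slowly between buckets. For $b=(G,k)$ and $b'=(G',k')$, put
\[
\mu(b,b')=12^{-\dist(G,G')}q^{-|k-k'|}.
\]
At most $6^d$ cells lie at distance $d$ from a given cell, and $\sum_{z\in\mathbb Z}q^{-|z|}=2h+1$. Therefore $\sum_b\mu(b,b')\le2(2h+1)\le6h$.

Given an integer vector $y=(y_b)$ with $0\le y_b\le|J_b|$, define the following quantities.
\begin{itemize}
\item The \emph{reserve} of $b$ is $\displaystyle\Delta_b=\frac1{R\pi_b}\sum_{b'}\mu(b,b')\pi_{b'}y_{b'}$.
\item The \emph{rounding unit} $U_b=2^{e_b}$ is the largest power of two that is at most $\max\{1,\Delta_b\}$.
\item The \emph{inherited count} $I_b$ is the number of jobs of $J_b$ among the last $y_{b^+}$ jobs of $b^+$. It is zero if $G^+$ is the root.
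\item For $\tau\ge o(G)$, the \emph{quota} of $b$ is
\begin{equation}\label{eq:quota}
y_b(\tau)=\min\left\{|J_b|,\ U_b\left\lceil\frac{\max\{x_b(\tau)+\lfloor\Delta_b\rfloor,\ I_b\}}{U_b}\right\rceil\right\}.
\end{equation}
\end{itemize}

\begin{lemma}[Consistent quotas]\label{lem:quotas}
The vector $y$ can be chosen so that $y_b=y_b(o(G))$ for every bucket $b=(G,k)$. For this choice, write $\Psi=\sum_b\pi_by_b$. Then, for all $\tau\ge o(G)$,
\begin{gather}
\max\{x_b(\tau),I_b\}\le y_b(\tau)\le y_b\le R\Delta_b,\label{eq:lower}\\
y_b(\tau)\le x_b(\tau)+I_b+2\Delta_b,\label{eq:upper}\\
\sum_b\pi_b(I_b+2\Delta_b)\le\frac{3\Psi}{2A}.\label{eq:overhead}
\end{gather}
Moreover, for neighbors $G,G'$ and for consecutive classes,
\begin{equation}\label{eq:smooth}
\Delta_{(G',k)}\le12A\,\Delta_{(G,k)},\qquad
q^{-3}\Delta_{(G,k)}\le\Delta_{(G,k+1)}\le q^{-1}\Delta_{(G,k)}.
\end{equation}
\end{lemma}
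\begin{proof}
Each of $\Delta_b$, $U_b$, and $I_b$ is nondecreasing in $y$. Rounding up to a multiple of a larger power of two cannot give a smaller result. Hence the map $y\mapsto(y_b(o(G)))_b$ is monotone on a finite set of vectors. Its iterates from $y=0$ are nondecreasing and reach a fixed point.

The first inequality in \eqref{eq:lower} follows from \eqref{eq:quota}. The second holds because $x_b(\tau)$ is nonincreasing, and the third because $\mu(b,b)=1$. Inequality \eqref{eq:upper} follows from $U_b-1\le\Delta_b$.

The inherited counts of the children of a bucket $b^+$ sum to $y_{b^+}$, and each child has price $\pi_{b^+}/A$. Thus $\sum_b\pi_bI_b\le\Psi/A$. Also $\sum_b\pi_b\Delta_b\le6h\Psi/R=\Psi/(4A)$. Together these give \eqref{eq:overhead}.

Moving to a neighboring cell changes $\pi_b\Delta_b$ by a factor of at most $12$ and $\pi_b$ by a factor of at most $A$. Increasing the class by one changes $\pi_b\Delta_b$ by a factor of at most $q$ and multiplies $\pi_b$ by $q^2$. This proves \eqref{eq:smooth}.
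\end{proof}

Fix this vector $y$. A light job is \emph{deferred} in period $\tau$ if it is among the last $y_b(\tau)$ jobs of an active bucket $b$.

Suppose that $j$ is deferred in period $\tau+1$ and that $\delta_j\le\tau$. We claim that $j$ is deferred in period $\tau$. Let $b$ be its active bucket in period $\tau$. If $b$ is still active in $\tau+1$, the claim follows from $y_b(\tau)\ge y_b(\tau+1)$. Otherwise, by Lemma~\ref{lem:cells}(b), job $j$ is among the last $y_{b^+}$ jobs of $b^+$. It is then among the last $I_b\le y_b(\tau)$ jobs of $b$.

Consequently there is an integer $E_j\in[\delta_j,A^\lambda]$ such that $j$ is deferred exactly in the periods $\delta_j\le\tau<E_j$. We set
\[
D_j=uE_j\qquad(j\text{ light}).
\]

\subsection{Cost of the deadlines}
\begin{proposition}[Cost bound]\label{prop:cost}
For at least one of the $h$ time units, $\sum_jw_j(D_j-d_j)\le(1+\eps)F^*$.
\end{proposition}
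\begin{proof}
Each heavy job contributes exactly its cost in the optimal schedule. Assume that there is a light job. Then $Z\ge1$, so $Z\le2F^*$. All sums over jobs below run over the light jobs.

Multiply \eqref{eq:upper} by $w_0q^{2k}$, and sum over all periods and active buckets. The left side sums to $\sum_j\omega_j(E_j-\delta_j)$, and the terms $x_b(\tau)$ sum to $\sum_j\omega_j\theta_j$. By Lemma~\ref{lem:cells}(c) and \eqref{eq:overhead},
\begin{equation}\label{eq:total}
\sum_j\omega_j(E_j-\delta_j)\le\sum_j\omega_j\theta_j+2A\sum_b\pi_b(I_b+2\Delta_b)\le\sum_j\omega_j\theta_j+3\Psi.
\end{equation}

We next bound $\Psi$. Let $\langle\theta\rangle$ be the largest power of $A$ that is at most $\theta$, with $\langle0\rangle=0$. A job counted in $x_b(o(G))$ has $\gamma_j>o(G)\ge\delta_j+|G|-1$, and hence $\theta_j\ge|G|$. Each job lies in one bucket per level, so $\sum_b\pi_bx_b(o(G))\le2\sum_j\omega_j\langle\theta_j\rangle$. Applying \eqref{eq:upper} at the opening times and then \eqref{eq:overhead} gives
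\[
\Psi\le2\sum_j\omega_j\langle\theta_j\rangle+\frac{3\Psi}{2A},
\qquad\text{and therefore}\qquad
\Psi\le4\sum_j\omega_j\langle\theta_j\rangle.
\]

For $u=u_0/2^i$, the number $u\langle\theta_j\rangle$ is either zero or of the form $u_02^{h\ell-i}$. It is at most $T_j^*+u_0$. Distinct values $i\in[0,h-1]$ give distinct exponents. The sum of these numbers over the $h$ time units is therefore at most $2(T_j^*+u_0)$. Thus some time unit satisfies
\[
u\sum_j\omega_j\langle\theta_j\rangle\le\frac2h\sum_j\omega_j(T_j^*+u_0).
\]
Fix this unit. Since $D_j-d_j\le u(E_j-\delta_j)+u_0$, inequality \eqref{eq:total} yields
\[
\sum_jw_j(D_j-d_j)\le\Bigl(1+\frac{24}h\Bigr)\sum_j\omega_j(T_j^*+u_0)+u_0\sum_j\omega_j.
\]
By \eqref{eq:omega},
\[
\sum_j\omega_jT_j^*\le q^2\sum_jw_jT_j^*+\frac Zh,
\qquad u_0\sum_j\omega_j\le\frac{q^2Z}h.
\]
For $h\ge40$ we have $(1+24/h)q^2\le1+29/h$, and the terms in $Z$ total at most $4.5Z/h\le9F^*/h$. Adding the heavy jobs gives a total of at most $(1+38/h)F^*\le(1+\eps)F^*$.
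\end{proof}

\section{Mandatory sets}\label{sec:mandatory}
Fix the time unit of Proposition~\ref{prop:cost}. The set of all deferred jobs in a period may need a long description. We therefore define, for each job index $a$ and time $t$, a set $M(a,t)$ of jobs $j\ge a$ that are required to finish before $t$. It contains all such jobs with $D_j<t$, and possibly some deferred jobs. Section~\ref{sec:capacity} shows that the optimal schedule leaves room for this set. Section~\ref{sec:codes} shows that the set has a short description.

\subsection{Definition and capacity}\label{sec:capacity}
Fix an index $a\in[1,N]$ and a period $\tau$ with active cells $G_1,\dots,G_s$. An active bucket $b$ is \emph{saturated} if $|J_b\cap[a,N]|>y_b(\tau)$. Equivalently, it contains a job $j\ge a$ with $E_j\le\tau$. For active buckets, write
\[
(G_g,k)\prec(G_{g'},k')\qquad\text{if}\qquad g\le g'\quad\text{and}\quad k'\ge k+c(g'-g+1).
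\]
This relation is irreflexive and transitive. An active bucket $b'$ is \emph{overruled} if $b\prec b'$ for some saturated bucket $b$.

Let $L(a,\tau)$ be the set of light jobs $j\ge a$ such that $E_j\le\tau$ or $j$ lies in an overruled bucket. For $0<t\le H$, let $\tau(t)=\lceil t/u\rceil-1$, the largest period with $u\tau<t$. Define
\[
M(a,t)=L(a,\tau(t))\cup\{j\ge a:j\text{ is heavy and }D_j<t\},\qquad M(a,\infty)=[a,N].
\]

\begin{proposition}[Mandatory sets]\label{prop:mandatory}
For all $a$ and all $t\in(0,H]\cup\{\infty\}$:
\begin{enumerate}
\item[(a)] $M(a,t)\subseteq M(a',t')$ whenever $a'\le a$ and $t'\ge t$;
\item[(b)] $j\in M(j,t)$ whenever $D_j<t$;
\item[(c)] $|M(a,t)|\le|\{j\ge a:C_j^*<t\}|$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (b) is immediate from the definition, as are the statements involving $t=\infty$.

For (a), decreasing $a$ preserves saturation. It remains to show that $L(a,\tau)\subseteq L(a,\tau+1)$. Suppose that job $j\ge a$ lies in an overruled bucket in period $\tau$. Then some job $i\ge a$ with $E_i\le\tau$ lies in a bucket that precedes the bucket of $j$. In period $\tau+1$, the active bucket of $i$ is again saturated. By Lemma~\ref{lem:cells}(b), the active cells covering $[0,\tau]$ can only merge. Hence the difference $g'-g$ between the positions of the cells of $j$ and $i$ remains nonnegative and does not increase. The classes are unchanged, so the bucket of $j$ is still overruled.

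For (c), let $\tau=\tau(t)$. We first show that the reserve of an active bucket $b=(G_g,k)$ covers everything it can overrule. By \eqref{eq:lower}, \eqref{eq:smooth}, and \eqref{eq:c},
\begin{align*}
\sum_{b':\,b\prec b'}x_{b'}(\tau)
&\le R\sum_{b':\,b\prec b'}\Delta_{b'}
\le R\Delta_b\sum_{d\ge0}(12A)^d\sum_{z\ge c(d+1)}q^{-z}\\
&=R(h+1)q^{-c}\Delta_b\sum_{d\ge0}(12Aq^{-c})^d\le\Delta_b.
\end{align*}
The left side is an integer, so
\begin{equation}\label{eq:cover}
\sum_{b':\,b\prec b'}x_{b'}(\tau)\le\lfloor\Delta_b\rfloor.
\end{equation}

For an active bucket $b$, let $n_b=|J_b\cap[a,N]|$. Among these $n_b$ jobs, let $\xi_b$ be the number with $\gamma_j>\tau$, and let $z_b$ be the number outside $L(a,\tau)$. Note that $\xi_b\le\min\{n_b,x_b(\tau)\}$. Let $\mathcal B$ be the set of saturated buckets that are not overruled. There are three cases.
\begin{itemize}
\item If $b$ is neither saturated nor overruled, then $z_b=n_b\ge\xi_b$.
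\item If $b\in\mathcal B$, then $z_b=y_b(\tau)<|J_b|$. By \eqref{eq:quota}, $z_b\ge\xi_b+\lfloor\Delta_b\rfloor$.
\item If $b$ is overruled, then $z_b=0$. Since $\prec$ is a strict partial order, some member of $\mathcal B$ precedes $b$.
\end{itemize}
By \eqref{eq:cover}, the values $\xi_b$ in the third case sum to at most $\sum_{b\in\mathcal B}\lfloor\Delta_b\rfloor$. Hence $\sum_bz_b\ge\sum_b\xi_b$, and
\[
|L(a,\tau)|=\sum_b(n_b-z_b)\le\sum_b(n_b-\xi_b).
\]
The last sum counts light jobs $j\ge a$ with $\gamma_j\le\tau$. Each of them has $C_j^*\le u\tau<t$. Every heavy job in $M(a,t)$ has $C_j^*\le D_j<t$. This proves (c).
\end{proof}

\subsection{Short descriptions}\label{sec:codes}
\begin{proposition}[Enumeration]\label{prop:codes}
Given only the instance, $\eps$, $Z$, and $u$, one can list a family $\mathcal M$ of job sets with the following property. For every $a$ and every $t\in(\Theta+p)\cup\{\infty\}$, there is a set $X\in\mathcal M$ with $M(a,t)=X\cap[a,N]$. The size of $\mathcal M$ is $N^{2^{O(h)}+O(m)}$, and each member is computed in polynomial time.
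\end{proposition}
\begin{proof}
We include $[1,N]$ in $\mathcal M$, which handles $t=\infty$. Now fix $a$ and $t\in\Theta+p$. Let $G_1,\dots,G_s$ be the cells active in period $\tau=\tau(t)$. These cells and the sets $J_b$ are determined by the given data and $t$.

\medskip\noindent\textit{The code.} For $1\le g\le s$, let $\kappa_g$ be the minimum of $K+1$ and the numbers
\[
k+c(g-g')\qquad\text{with $g'\le g$ and $(G_{g'},k)$ saturated.}
\]
A bucket $(G_g,k)$ is overruled if and only if $k\ge\kappa_g+c$. If $k<\kappa_g$, it is neither saturated nor overruled. Call the remaining $cs$ buckets, those with $\kappa_g\le k<\kappa_g+c$, the \emph{window buckets}.

For a window bucket $b$, put $\nu_b=\lceil y_b(\tau)/U_b\rceil$. By \eqref{eq:quota}, $y_b(\tau)=\min\{|J_b|,\nu_b2^{e_b}\}$. Since $y_b(\tau)\le R\Delta_b$ and $\Delta_b<2U_b$, we have $0\le\nu_b\le2R$.

Call a heavy job \emph{exceptional} if $d_j<t\le D_j$. Such a job has $t\le C_j^*<d_j+p<t+p$. There are thus at most $m$ exceptional jobs.

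The \emph{code} consists of $t$, the numbers $\kappa_g$, the pairs $(e_b,\nu_b)$ of the window buckets, and the exceptional jobs. From it, form the set $X$ that contains:
\begin{itemize}
\item all jobs in the buckets $(G_g,k)$ with $k\ge\kappa_g+c$;
\item all but the last $\min\{|J_b|,\nu_b2^{e_b}\}$ jobs of each window bucket $b$;
\item all heavy jobs with $d_j<t$ that are not exceptional.
\end{itemize}
The preceding observations show that $M(a,t)=X\cap[a,N]$.

\medskip\noindent\textit{The number of codes.} Define the \emph{variation} of a sequence $z_1,z_2,\dots$ as $|z_1|+\sum_i|z_{i+1}-z_i|$. We have $0\le\kappa_g\le K+1$ and $\kappa_{g+1}\le\kappa_g+c$. The increases of $(\kappa_g)$ total at most $cs$, and its decreases total at most $\kappa_1+cs$. Its variation is therefore at most $2(K+1+cs)$.

List the window buckets by increasing $g$ and then by increasing $k$. Along this list, the changes in $g$ total at most $s$. The absolute changes in $k$ total at most $2cs+2(K+1+cs)$. For $b=(G_g,k)$ and $b'=(G_{g'},k')$, inequalities \eqref{eq:smooth}, with $12A\le2^{h+4}$ and $q^3\le2$, give
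\[
|e_b-e_{b'}|\le1+(h+4)|g-g'|+|k-k'|.
\]
Also $\Delta_b\le\Psi/w_0\le NA^\lambda q^{2K}$, so $e_b\le\log_2N+h\lambda+K$. Using $h+4\le c$ and $s\le2A\lambda$, we find that both $(\kappa_g)$ and $(e_b)$ have length and variation at most
\[
V=13cA\lambda+3K+2+\lceil\log_2N\rceil=2^{O(h)}\log N.
\]

There are at most $2^V\binom{2V}V\le8^V$ integer sequences with a prescribed length at most $V$ and variation at most $V$: choose the signs and the absolute values of the differences. The number of codes that obey these bounds is thus at most
\[
N^2\cdot64^V(2R+1)^V\cdot(N+1)^m=N^{2^{O(h)}+O(m)}.
\]
Enumerate all of them, discard those whose entries are out of range, and put the decoded sets in $\mathcal M$.
\end{proof}

\section{Block decomposition and the approximation scheme}\label{sec:scheme}
Let $\mathcal F$ be the family of all sets
\[
(X\cap I)\cup(X'\cap I'),
\]
where $X,X'\in\mathcal M$ and $I,I'$ are intervals of job indices, possibly empty. Then $|\mathcal F|=O(N^4|\mathcal M|^2)$. We show that a schedule meeting all deadlines $D_j$ can be built one job at a time, with every intermediate block having its job set in $\mathcal F$. The dynamic program then searches all such constructions.

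\subsection{Inserting jobs into the optimal slots}
Let $\sigma_1\le\dots\le\sigma_N$ be the start times of the optimal schedule. We call their indices \emph{slots}. Put $t_i=\sigma_i+p$ and $t_{N+1}=\infty$. Let $\rho_j$ be the first slot with $\sigma_{\rho_j}\ge r_j$; it is nondecreasing in $j$.

To \emph{insert} job $j$ is to place it in the first free slot $i\ge\rho_j$. For the moment we allow fictitious slots after $N$. A \emph{block} is a maximal run of occupied slots. After any sequence of insertions, the following hold.
\begin{enumerate}
\item[(B1)] The jobs in a block $[\alpha,\beta]$ are exactly the inserted jobs with $\rho_j\in[\alpha,\beta]$.
\item[(B2)] Slot $i$ is occupied if and only if, for some $\alpha\le i$, at least $i-\alpha+1$ inserted jobs have $\rho_j\in[\alpha,i]$.
\end{enumerate}
Property (B1) holds because the slot of a job always lies in the same block as $\rho_j$. For (B2), if $i$ is occupied, take $\alpha$ to be the first slot of its block. If $i$ is free, then all inserted jobs with $\rho_j\in[\alpha,i]$ lie in the $i-\alpha$ slots $\alpha,\dots,i-1$. By (B1) and (B2), the blocks and their job sets depend only on the set of inserted jobs. We may therefore speak of the blocks of a job set.

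\begin{proposition}[Block decomposition]\label{prop:blocks}
The jobs can be inserted in an order such that:
\begin{enumerate}
\item[(a)] every job $j$ receives a slot $i\le N$ with $t_i\le D_j$;
\item[(b)] after every insertion, the job set of the block containing the new job belongs to $\mathcal F$.
\end{enumerate}
\end{proposition}
\begin{proof}
For a slot $\alpha$ and $0\le z\le N$, let $P(\alpha,z)=M(a,t_{z+1})$, where $a$ is the first job with $\rho_a\ge\alpha$. If there is no such job, let $P(\alpha,z)=\varnothing$. All members of $P(\alpha,z)$ have $\rho_j\ge\alpha$. By Proposition~\ref{prop:mandatory}(a), the set can only grow as $\alpha$ decreases or $z$ increases. In the optimal schedule, the jobs $j\ge a$ with $C_j^*<t_{z+1}$ occupy distinct slots in $[\alpha,z]$. Parts (c) and (b) of that proposition therefore give
\begin{equation}\label{eq:P}
|P(\alpha,z)|\le\max\{0,z-\alpha+1\},\qquad j\in P(\rho_j,z)\ \text{ if }D_j<t_{z+1}.
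\end{equation}

\medskip\noindent\textit{The stages.} We define sets $\varnothing=X_0\subseteq X_1\subseteq\dots\subseteq X_N$. To obtain $X_z$, start from $X_{z-1}$ and apply the following rule as long as possible. For a job $j$ outside the current set, let $\alpha$ be the first slot of the current block containing $\rho_j$, or let $\alpha=\rho_j$ if that slot is free. If $j\in P(\alpha,z)$, add $j$.

We claim that every block $[\alpha,\beta]$ of $X_z$ has job set
\begin{equation}\label{eq:block}
\{j\in P(\alpha,z):\rho_j\le\beta\}.
\end{equation}
A job of the block was added because it belonged to some $P(\alpha',z')$ with $z'\le z$. Blocks only grow, so $\alpha'\ge\alpha$, and the job belongs to $P(\alpha,z)$. Conversely, every job in \eqref{eq:block} belongs to $X_z$, since otherwise the rule would still apply. It lies in the block by (B1). This proves the claim.

By \eqref{eq:P}, the block satisfies $\beta-\alpha+1\le z-\alpha+1$. Thus $X_z$ occupies only slots up to $z$. Also by \eqref{eq:P}, every job with $D_j<t_{z+1}$ belongs to $X_z$. This includes the case $z=0$, because $P(\alpha,0)$ is empty. In particular, $X_N$ contains all jobs.

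Now insert the jobs of $X_z\setminus X_{z-1}$ for $z=1,\dots,N$, \emph{in decreasing order of index} within each stage.

\medskip\noindent\textit{Proof of (a).} A job $j\in X_z\setminus X_{z-1}$ receives a slot $i\le z$. Since $j\notin X_{z-1}$, we have $t_i\le t_z\le D_j$.

\medskip\noindent\textit{Proof of (b).} Just after $j\in X_z\setminus X_{z-1}$ is inserted, the inserted set is $Y=X_{z-1}\cup(X_z\cap[j,N])$. Let $[\alpha,\beta]$ be the block containing $j$. Let $I$ be the set of all jobs $j'$ with $\rho_{j'}\in[\alpha,\beta]$; it is an interval of indices. By (B1), the job set of the block is
\[
\bigl(X_{z-1}\cap I\cap[1,j-1]\bigr)\ \cup\ \bigl(X_z\cap I\cap[j,N]\bigr).
\]
The slots $[\alpha,\beta]$ lie in one block of $X_z$, starting at some slot $\alpha'$. By \eqref{eq:block}, the second part equals $P(\alpha',z)\cap I\cap[j,N]$.

Suppose that the first part is nonempty, and let $j'$ be its largest job. Then $\rho_{j'}\le\rho_j$. The sets $Y$ and $X_{z-1}$ contain the same jobs $i$ with $\rho_i<\rho_j$. By (B2), $X_{z-1}$ therefore occupies all slots $\alpha,\dots,\rho_j-1$. It also occupies $\rho_{j'}$. Hence $[\alpha,\rho_{j'}]$ lies in one block of $X_{z-1}$, starting at some slot $\alpha''$. By \eqref{eq:block}, the first part equals $P(\alpha'',z-1)\cap I\cap[1,j']$.

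By Proposition~\ref{prop:codes}, each part is the intersection of a member of $\mathcal M$ with an interval. Their union belongs to $\mathcal F$.
\end{proof}

\subsection{The algorithm}
A \emph{fragment} is a sequence of distinct jobs with nondecreasing start times in $\Theta$ that respect the release dates and satisfy \eqref{eq:spacing}. Its cost is the true weighted tardiness of its jobs. Its \emph{signature} consists of its job set, its first $m$ start times, and its last $m$ start times. If it has fewer than $m$ jobs, both lists contain all its start times. Whether a concatenation of fragments is a fragment depends only on their signatures, and so does the signature of the result.

For each $Z\in\{1/2,1,2,4,\dots\}$ with $Z\le2H\sum_jw_j$, and each of the $h$ time units $u$, the algorithm does the following.
\begin{enumerate}
\item List $\mathcal M$ by Proposition~\ref{prop:codes}, and form $\mathcal F$.
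\item Initialize a table with the empty fragment.
\item Process the nonempty sets $X\in\mathcal F$ in order of cardinality. Try every concatenation of a stored fragment, a single job with a start time in $\Theta$, and a second stored fragment. Among the results that are fragments with job set $X$, store a cheapest one for each signature.
\end{enumerate}
It returns the cheapest fragment with job set $[1,N]$ found in any of these runs.

\begin{theorem}\label{thm:ptas}
For every $\eps\in(0,1]$, the algorithm computes a feasible schedule on $m$ identical machines with total weighted tardiness at most $(1+\eps)F^*$. Its running time is $N^{2^{O(1/\eps)}+O(m)}$ times a polynomial in the input length. In particular, $\prob{1}$ and $\prob{P_m}$ admit deterministic polynomial-time approximation schemes.
\end{theorem}
\begin{proof}
\textit{\underline{Approximation guarantee.}}\quad
By \eqref{eq:spacing}, every fragment containing all jobs is a feasible schedule. Consider the run with the value $Z$ of Section~\ref{sec:pre} and the time unit of Proposition~\ref{prop:cost}. Follow the insertions of Proposition~\ref{prop:blocks}. Every block that arises, with its jobs started at the times $\sigma_i$ of their slots, is a fragment. We claim that the table holds a fragment with the same signature and no greater cost.

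Suppose that a job is inserted in slot $i$. The new block is the concatenation of the block ending at $i-1$, the new job, and the block starting at $i+1$. Each of the two side blocks is either empty or was formed by an earlier insertion. By induction, the table holds fragments with the same signatures and no greater costs. The job set of the new block is in $\mathcal F$ by Proposition~\ref{prop:blocks}(b), so Step~3 tries the corresponding concatenation. This proves the claim.

After the last insertion, slots $1,\dots,N$ form one block, and every job completes by $D_j\ge d_j$. By Proposition~\ref{prop:cost}, the cost of this block is at most $(1+\eps)F^*$.

\medskip\noindent\textit{\underline{Running time.}}\quad
The number of runs is $O(h\log(H\sum_jw_j))$. In each run there are at most $|\mathcal F|(|\Theta|+1)^{2m}=N^{2^{O(h)}+O(m)}$ signatures. The work of the run is polynomial in this number and in the input length.
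\end{proof}

\noindent\textbf{Remark.}\quad
The same schedule is a $(1+\eps)$-approximation for $F+B$, for every constant $B\ge0$. This improves the ratio of \citet{chenhall2026} for their shifted objective. Their hard instances have a polynomially bounded threshold, so a fully polynomial scheme for $m=1$ would imply $\mathrm P=\mathrm{NP}$.

\section{Hardness of approximation for an input number of machines}\label{sec:hard}
This section shows that Theorem~\ref{thm:ptas} does not extend to $\prob{P}$. Its notation is independent of that in Sections~\ref{sec:deadlines}--\ref{sec:scheme}, except for condition \eqref{eq:spacing}.

An instance of Hitting Set has elements $1,\dots,n$ and a family $\mathcal S$ of nonempty sets of elements. The task is to find a smallest set of elements that meets every $S\in\mathcal S$. For some constant $c_1>0$, it is NP-hard to approximate this problem within $c_1$ times the logarithm of the instance size \citep{raz1997,dinur2014}. An element that forms a singleton set is in every solution and can be removed together with the sets it meets. We may thus assume that $k_S=|S|-1\ge1$ for every $S$, and that every element lies in some set.

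\subsection{Construction}
\paragraph{Stations.} The machines are grouped into \emph{stations}. Each station has an integer \emph{base offset} $\phi$. For an element $v$ that lies in the sets $S_1,\dots,S_d$, create the following stations, in increasing order of base offset:
\[
a(v,S_d),\ \dots,\ a(v,S_1),\ \text{center}(v),\ b(v,S_1),\ \dots,\ b(v,S_d),\ \text{outlet}(v).
\]
Stations $a(v,S)$ and $b(v,S)$ have $k_S$ machines each. The center and the outlet have one each. Arrange these lists in the order $v=n,n-1,\dots,1$, starting at offset $0$. Consecutive base offsets differ by $2$, except that each center is followed by a gap of $\Lambda+1$, where $\Lambda=2|\mathcal S|$.

Let $m$ be the total number of machines, and let $B$ be one more than the largest base offset. Put $W=n\Lambda$ and $p=B+W+1$.

\paragraph{Rounds.} The jobs come in rounds $0,1,2,\dots$, each with exactly $m$ jobs. A job of round $z$ with \emph{window} $[\alpha,\beta]$ has release date $zp+\alpha$ and due date $zp+\beta+p$. Its \emph{offset} in a schedule is its start time minus $zp$. Thus it is on time exactly when its offset lies in its window. All weights are $W$, except that the selectors defined below have weight $1$.

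In each round, every station not specified below receives one \emph{regular} job per machine, with window $[\phi,\phi+1]$. The first and last rounds have only regular jobs. Between them, for $v=1,\dots,n$ in turn, come the following rounds.
\begin{itemize}
\item An \emph{element round} for $v$, which specifies all stations of $v$. For each $S\ni v$, with $a=a(v,S)$ and $b=b(v,S)$, it has $k_S+1$ \emph{narrow} jobs with window $[\phi_a+1,\phi_b]$ and $k_S-1$ \emph{wide} jobs with window $[\phi_a,\phi_b+1]$. It also has a \emph{selector} with window $[\phi_{\text{center}(v)},\phi_{\text{center}(v)}+1]$, and a \emph{filler} with window $[\phi_{a(v,S_d)},\phi_{\text{outlet}(v)}]$.
\item A \emph{link round} for each set $S\ni v$ in which $v$ is not the largest element. Let $v'$ be the next element of $S$. The round specifies the stations $b'=b(v',S)$ and $a=a(v,S)$, which satisfy $\phi_{b'}<\phi_a$. It has $k_S$ narrow jobs with window $[\phi_{b'}+1,\phi_a]$ and $k_S$ wide jobs with window $[\phi_{b'},\phi_a+1]$.
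\end{itemize}
The number of jobs and all numerical data are polynomially bounded, and $d_j\ge r_j+p$ for every job.

\subsection{Correctness}
A start at a station is \emph{early} if its offset is $\phi$, and \emph{late} if its offset is $\phi+1$. We write $x_a$ for the number of late starts at station $a$ in a given round.

\begin{lemma}[From hitting sets to schedules]\label{lem:complete}
A hitting set $Y$ yields a schedule of cost at most $2\Lambda|Y|$.
\end{lemma}
\begin{proof}
Every machine keeps the same offset in all rounds, so its jobs do not overlap. Centers and outlets are early. For $v\in S$, choose
\[
x_{b(v,S)}=|\{w\in S\setminus Y:w<v\}|,\qquad x_{a(v,S)}=|\{w\in S\setminus Y:w\le v\}|.
\]
Both numbers are at most $k_S$, because $Y$ meets $S$. Regular jobs use their own stations. In a link round we have $x_{b'}=x_a$. The two stations then offer exactly $k_S$ starts in the narrow window, and the wide jobs take the others.

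Consider the element round for $v$. If $v\notin Y$, each pair $a(v,S),b(v,S)$ offers $x_a+k_S-x_b=k_S+1$ starts in its narrow window. The narrow and wide jobs of $S$ use this pair, the selector uses the center, and the filler uses the outlet. All are on time.

If $v\in Y$, each pair offers $k_S$ starts in its narrow window. Assign $k_S$ narrow jobs and the $k_S-1$ wide jobs to the pair. This leaves one narrow job and one start of the pair unused. Put the remaining narrow job of $S_1$ at the center. For $i>1$, put that of $S_i$ at the unused start of the pair for $S_{i-1}$, which lies in its window. The filler takes the unused start of the pair for $S_d$, and the selector takes the outlet. Only the selector is tardy, by $\Lambda+2d\le2\Lambda$.
\end{proof}

\begin{lemma}[From schedules to hitting sets]\label{lem:sound}
From a schedule of cost $F$, one can compute in polynomial time a hitting set of size at most $F/\Lambda$.
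\end{lemma}
\begin{proof}
If $F\ge W=n\Lambda$, take all elements. Otherwise, left shift the schedule so that all starts are integral. Every job other than a selector is then on time, and every selector has tardiness below $W$. All offsets thus lie in $[0,p-1]$, so the jobs start in the order of their rounds.

By \eqref{eq:spacing}, the $i$th smallest offset in a round is nondecreasing from one round to the next. In the first and last rounds, it equals $\phi$ or $\phi+1$, where $\phi$ is the base offset of the $i$th machine. The same is therefore true in every round. Hence each station has, in every round, exactly as many early or late starts as it has machines. Moreover, its number of late starts never decreases. Regular jobs take all starts of their own stations.

In a link round, the $k_S$ narrow jobs can use only the late starts of $b'$ and the early starts of $a$. Thus $k_S\le x_{b'}+k_S-x_a$, that is,
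\begin{equation}\label{eq:link}
x_{b(v',S)}\ge x_{a(v,S)}\qquad\text{in the link round for $v$ and $S$.}
\end{equation}

Now suppose that the selector of $v$ is on time. Let $S=S_i$, $a=a(v,S)$, $b=b(v,S)$, and $Q=1+2\sum_{i'<i}k_{S_{i'}}$. In the element round for $v$, the interval $[\phi_a+1,\phi_b]$ contains $Q+x_a+k_S-x_b$ starts. It must hold the selector, all narrow and wide jobs of $S_1,\dots,S_{i-1}$, and the narrow jobs of $S$. These are $Q+k_S+1$ jobs. Hence
\begin{equation}\label{eq:step}
x_{a(v,S)}\ge x_{b(v,S)}+1\qquad\text{in the element round for $v$.}
\end{equation}

Suppose that the selectors of all elements of some set $S$ are on time. The link round for $v$ and $S$ lies between the element rounds for $v$ and $v'$. Since the numbers of late starts never decrease, we can apply \eqref{eq:step} and \eqref{eq:link} alternately along $S$. For the largest $v\in S$, this gives $x_{a(v,S)}\ge|S|>k_S$, which is impossible.

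The elements with tardy selectors therefore form a hitting set. A tardy selector starts at a station after its center, so its tardiness is at least $\Lambda$. There are at most $F/\Lambda$ such elements.
\end{proof}

\begin{theorem}\label{thm:hard}
There is a constant $c_0>0$ such that approximating $\prob{P}$ within a factor $c_0\log N$ is NP-hard. This holds even when all data are polynomially bounded in $N$ and $d_j\ge r_j+p$ for every job.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:complete} and~\ref{lem:sound}, a schedule of cost at most $\alpha F^*$ yields a hitting set of at most $2\alpha$ times the minimum size. The number $N$ of jobs is polynomial in the size of the Hitting Set instance, and all data are polynomially bounded in $N$. The theorem follows from the stated hardness of Hitting Set.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
Total weighted tardiness with release dates and equal processing times has a PTAS on every fixed number of identical machines (Theorem~\ref{thm:ptas}). Together with the strong NP-hardness proved by \citet{chenhall2026}, this determines the approximability of the single-machine problem: it has a PTAS and, unless $\mathrm P=\mathrm{NP}$, no fully polynomial scheme. Under the same assumption, no constant ratio is achievable with an unbounded number of machines (Theorem~\ref{thm:hard}) or with two job lengths greater than one \citep{elffers2014}.

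The main structural step is to let the deadline of a job depend on the block that contains it. A larger block sees more of the reserve of postponed light jobs, and can afford to finish heavier jobs instead of recording them (Propositions~\ref{prop:mandatory} and~\ref{prop:codes}). Since this dependence is monotone, the blocks still fit together (Proposition~\ref{prop:blocks}).

The scheme is of theoretical rather than practical interest, because the exponent of its running time is exponential in $1/\eps$. We do not know whether the exponent can be made independent of $\eps$, or whether a logarithmic ratio is attainable when $m$ is part of the input.

\begin{thebibliography}{99}\small
\bibitem[Armbruster et~al.(2023)]{arw2023}
Armbruster, A., L. Rohwedder, A. Wiese. 2023. A PTAS for minimizing weighted flow time on a single machine. \emph{Proc. STOC}. arXiv:2208.03127.
\bibitem[Armbruster et~al.(2025)]{arw2025}
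Armbruster, A., L. Rohwedder, A. Wiese. 2025. A $(2+\eps)$-approximation algorithm for the general scheduling problem in quasipolynomial time. arXiv:2511.16536.
\bibitem[Bansal and Pruhs(2014)]{bansal2014}
Bansal, N., K. Pruhs. 2014. The geometry of scheduling. \emph{SIAM Journal on Computing} 43, 1684--1698.
\bibitem[Baptiste(1999)]{baptiste1999}
Baptiste, P. 1999. Polynomial time algorithms for minimizing the weighted number of late jobs on a single machine with equal processing times. \emph{Journal of Scheduling} 2, 245--252.
\bibitem[Baptiste(2000)]{baptiste2000}
Baptiste, P. 2000. Scheduling equal-length jobs on identical parallel machines. \emph{Discrete Applied Mathematics} 103, 21--32.
\bibitem[Baptiste et~al.(2004)]{bbkt2004}
Baptiste, P., P. Brucker, S. Knust, V. G. Timkovsky. 2004. Ten notes on equal-processing-time scheduling. \emph{4OR} 2, 111--127.
\bibitem[Batra et~al.(2018)]{batra2018}
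Batra, J., N. Garg, A. Kumar. 2018. Constant factor approximation algorithm for weighted flow time on a single machine in pseudo-polynomial time. \emph{Proc. FOCS}. arXiv:1802.07439.
\bibitem[Chen and Hall(2026)]{chenhall2026}
Chen, Z.-L., N. G. Hall. 2026. Strong NP-hardness and approximation algorithm for weighted tardiness with release dates and identical processing times. arXiv preprint, September 2026.
\bibitem[Dinur and Steurer(2014)]{dinur2014}
Dinur, I., D. Steurer. 2014. Analytical approach to parallel repetition. \emph{Proc. STOC}, 624--633.
\bibitem[Elffers and de~Weerdt(2014)]{elffers2014}
Elffers, J., M. de Weerdt. 2014. Scheduling with two non-unit job lengths is NP-complete. arXiv:1412.3095.
\bibitem[Feige et~al.(2019)]{feige2019}
Feige, U., J. Kulkarni, S. Li. 2019. A polynomial time constant approximation for minimizing total weighted flow-time. \emph{Proc. SODA}. arXiv:1807.09885.
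\bibitem[Gafarov et~al.(2020)]{gafarov2020}
Gafarov, E. R., A. A. Lazarev, F. Werner. 2020. Minimizing total weighted tardiness for scheduling equal-length jobs on a single machine. \emph{Automation and Remote Control} 81, 853--868.
\bibitem[Graham et~al.(1979)]{graham1979}
Graham, R. L., E. L. Lawler, J. K. Lenstra, A. H. G. Rinnooy Kan. 1979. Optimization and approximation in deterministic sequencing and scheduling: A survey. \emph{Annals of Discrete Mathematics} 5, 287--326.
\bibitem[Heeger and Molter(2025)]{heeger2025}
Heeger, K., H. Molter. 2025. Minimizing the number of tardy jobs with uniform processing times on parallel machines. \emph{Proc. STACS}. arXiv:2404.14208.
\bibitem[Kolliopoulos and Steiner(2006)]{kolliopoulos2006}
Kolliopoulos, S. G., G. Steiner. 2006. Approximation algorithms for minimizing the total weighted tardiness on a single machine. \emph{Theoretical Computer Science} 355, 261--273.
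\bibitem[Raz and Safra(1997)]{raz1997}
Raz, R., S. Safra. 1997. A sub-constant error-probability low-degree test, and a sub-constant error-probability PCP characterization of NP. \emph{Proc. STOC}, 475--484.
\bibitem[Rohwedder and Wiese(2021)]{rohwedder2021}
Rohwedder, L., A. Wiese. 2021. A $(2+\eps)$-approximation algorithm for preemptive weighted flow time on a single machine. \emph{Proc. STOC}. arXiv:2011.05676.
\bibitem[Simons(1983)]{simons1983}
Simons, B. 1983. Multiprocessor scheduling of unit-time jobs with arbitrary release times and deadlines. \emph{SIAM Journal on Computing} 12, 294--299.
\bibitem[van~den Akker et~al.(2010)]{akker2010}
van den Akker, J. M., G. Diepen, J. A. Hoogeveen. 2010. Minimizing total weighted tardiness on a single machine with release dates and equal-length jobs. \emph{Journal of Scheduling} 13, 561--576.
\end{thebibliography}
\end{document}
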